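\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ran}{\operatorname{ran}}

\title{Validation of Heteroclinic Sets by Averaging Newton Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capi\'nski and Mireles James proved that one interval Newton inclusion, written in affine coordinates adapted to an approximate solution, forces the existence of a smooth family of transverse heteroclinic points. We give an elementary proof of this theorem, with its hypotheses unchanged. A zero is found by averaging Newton points, which stay in the given box by convexity. Uniqueness and smoothness then follow from one mean value identity. The argument uses compactness and the fundamental theorem of calculus, and no fixed point theorem. The implicit function theorem is needed only to pass from $C^\infty$ to real analytic regularity.
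\end{abstract}

\section{Introduction}

Connecting orbits between two hyperbolic fixed points of a diffeomorphism lie in the intersection of an unstable manifold with a stable manifold. When the two dimensions add up to more than the dimension of the phase space, transverse connections come in smooth families. For maps of $\R^3$ these families are typically curves. Away from perturbative regimes they are found numerically, and one needs a theorem which turns finitely many inequalities into an existence proof.

Such a theorem was given by Capi\'nski and Mireles James \cite{CMJ}. They write the intersection as the zero set of a map $F\colon\R^m\to\R^k$ with $m>k$, and introduce a Newton operator on boxes aligned with this set. If the operator sends a box into itself, then the box contains a smooth graph of zeros, along which the manifolds meet transversally. This is the main general result of \cite{CMJ}, stated there in two parts as Theorems 4.6 and 4.12 (arXiv numbering).

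In the present work we prove both parts from first principles; see Theorems \ref{th:newton} and \ref{th:hetero}. The proof in \cite{CMJ} obtains existence from the interval Newton theorem, and smoothness from the implicit function theorem. The usual proof of the interval Newton theorem, in turn, applies Brouwer's fixed point theorem to a map built from averaged Jacobians; see the survey \cite{A94}. We replace this chain with one observation. Suppose that $y_0$ belongs to a compact convex set $Y$, and that for every $y\in Y$ the \emph{Newton point}
\[
z(y)=y_0-Dg(y)^{-1}g(y_0)
\]
belongs to $Y$. Take $n$ copies of $y_0$ and replace them one at a time, each by the Newton point of the current average. The average cannot leave $Y$, and each replacement changes the value of $g$ by $-g(y_0)/n+o(1/n)$. After $n$ replacements the value is $o(1)$, so $g$ has a zero in $Y$.

The idea behind this observation is not new. The averages are the vertices of an Euler polygon for Davidenko's equation $\dot y=-Dg(y)^{-1}g(y_0)$ \cite{D}. The closest earlier result is Neuberger's theorem \cite{N} (see also \cite{CN,Am}), which gives a zero in a ball centered at $y_0$ if $Dg(y)h=-g(y_0)$ can always be solved with $|h|$ at most the radius. Our Lemma \ref{lem:average} is a version of it for $C^1$ maps on convex sets. What we add is the remark that the interval Newton inclusion is a hypothesis of this kind, and the averaged form of the argument, which needs no maximal continuation time and no care at the boundary.

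Other routes to tests of this type are known. Alefeld \cite{A88} discusses how far interval methods can do without Brouwer's theorem. When $y_0$ is interior to $Y$, one can continue the solutions of $g(y)=(1-t)g(y_0)$ with the inverse function theorem; compare \cite[Chapter 5]{Neu}. Recent parametric statements assume an interior base point and a strict inclusion \cite[Section 4.1]{CW}, or use the Krawczyk operator with a contraction factor \cite{BHL}. The theorem of \cite{CMJ} makes none of these assumptions, and neither does our proof.

In \cite{CMJ} the hypothesis of the theorem is also verified by computer for two Lomel\'{\i} maps. Our subject is the theorem itself. We do not repeat or shorten those computations.

The paper is laid out as follows. Section \ref{sec:prelim} fixes the notation. Section \ref{sec:general} contains the whole proof. In Section \ref{sec:curves} we join local arcs into paths, and in Section \ref{sec:lomeli} we explain the relation to the Lomel\'{\i} computations.

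\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $B_k$ for the open unit ball in $\R^k$. A \emph{box} is a product of compact intervals, which may have length zero. An \emph{interval matrix}, written in bold, is a box in a space of matrices. It is compact and convex. If it contains all values of a continuous function on $[0,1]$, then it contains the integral of that function, as one sees entry by entry.

Throughout, $r\in\{1,2,\dots,\infty,\omega\}$, where $C^\omega$ means real analytic. Derivatives of a map defined on a box are taken within the box. Such a map is called analytic if it is locally the restriction of an analytic map.

\subsection{Stable/unstable manifolds of fixed points}\label{sec:manifolds}

Let $f$ be a $C^r$ diffeomorphism of $\R^k$ with hyperbolic fixed points $p_1,p_2$. Suppose that $W^u(p_1)$ and $W^s(p_2)$ have dimensions $u_1$ and $s_2$, with $m:=u_1+s_2>k$. As in \cite{CMJ}, we are given chart maps
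\[
P_1\colon B_{u_1}\to W^u(p_1),\qquad P_2\colon B_{s_2}\to W^s(p_2),
\]
that is, $C^r$ diffeomorphisms onto open pieces of these immersed manifolds. Fix integers $l_1,l_2\ge0$. Since the manifolds are invariant,
\[
\Phi=f^{l_1}\circ P_1\qquad\text{and}\qquad\Psi=f^{-l_2}\circ P_2
\]
are also chart maps. In particular, they are injective immersions, and
\begin{equation}\label{eq:tangent}
T_{\Phi(\theta)}W^u(p_1)=\ran D\Phi(\theta),\qquad
T_{\Psi(\phi)}W^s(p_2)=\ran D\Psi(\phi).
\end{equation}
The manifolds meet \emph{transversally} at a common point if their tangent spaces there span $\R^k$.

\section{Intersections of stable/unstable manifolds}

The heteroclinic points covered by the two charts correspond to the zeros of
\begin{equation}\label{eq:F}
F(\theta,\phi)=\Phi(\theta)-\Psi(\phi),\qquad(\theta,\phi)\in B_{u_1}\times B_{s_2}\subset\R^m.
\end{equation}
We first study the zeros of a general map, and return to \eqref{eq:F} in Theorem \ref{th:hetero}.

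\subsection{General setup}\label{sec:general}

We begin with the averaging argument.

\begin{lemma}\label{lem:average}
Let $Y\subset\R^k$ be compact and convex, let $y_0\in Y$, and let $g$ be a $C^1$ map from a neighborhood of $Y$ to $\R^k$. Suppose that for each $y\in Y$ there is a point $z(y)\in Y$ with
\begin{equation}\label{eq:newtonpoint}
Dg(y)\,\bigl(z(y)-y_0\bigr)=-g(y_0).
\end{equation}
Then $g$ has a zero in $Y$.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and define, successively for $j=1,\dots,n$,
\[
y_j=\frac{z(y_0)+\dots+z(y_{j-1})+(n-j)\,y_0}{n}.
\]
Each $y_j$ is an average of $n$ points of $Y$. It therefore lies in $Y$, and $z(y_j)$ is defined. Let $d$ be the diameter of $Y$. The step $h_j=y_{j+1}-y_j=(z(y_j)-y_0)/n$ satisfies $|h_j|\le d/n$, and $Dg(y_j)h_j=-g(y_0)/n$ by \eqref{eq:newtonpoint}. Hence
\[
g(y_n)=\sum_{j=0}^{n-1}\bigl(g(y_{j+1})-g(y_j)-Dg(y_j)h_j\bigr)
=\sum_{j=0}^{n-1}\int_0^1\bigl(Dg(y_j+th_j)-Dg(y_j)\bigr)h_j\,dt .
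\]
It follows that
\[
\min_Y|g|\le d\cdot\max\bigl\{\|Dg(y)-Dg(y')\| : y,y'\in Y,\ |y-y'|\le d/n\bigr\}.
\]
The right side tends to zero as $n\to\infty$, because $Dg$ is uniformly continuous on $Y$.
\end{proof}

Now let $F$ be any $C^r$ map from an open subset of $\R^m$ to $\R^k$, with $m>k$. Choose a point $p^*\in\R^m$, an $m\times(m-k)$ matrix $A_1$, and an $m\times k$ matrix $A_2$. Choose boxes $X\subset\R^{m-k}$ and $Y\subset\R^k$ such that $p^*+A_1X+A_2Y$ lies in the domain of $F$, and points $x_0\in X$, $y_0\in Y$. Put
\[
G(x,y)=F(p^*+A_1x+A_2y).
\]
The partial derivatives of $G$ are $G_x=DF\,A_1$ and $G_y=DF\,A_2$. Let $\mathbf L$ and $\mathbf M$ be interval matrices with
\[
G_x(X\times\{y_0\})\subset\mathbf L,\qquad G_y(X\times Y)\subset\mathbf M .
\]

\begin{theorem}[{\cite[Theorem 4.6 and Corollary 4.11]{CMJ}}]\label{th:newton}
Assume that every matrix in $\mathbf M$ is invertible, and that
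\begin{equation}\label{eq:inclusion}
y_0-M^{-1}\bigl(G(x_0,y_0)+L(x-x_0)\bigr)\in Y
\qquad\text{for all }M\in\mathbf M,\ L\in\mathbf L,\ x\in X.
\end{equation}
Then for each $x\in X$ there is exactly one $q(x)\in Y$ with
\[
F\bigl(p^*+A_1x+A_2q(x)\bigr)=0 .
\]
The map $q\colon X\to Y$ is $C^r$, and
\begin{equation}\label{eq:Dq}
Dq(x)=-\bigl(G_y^{-1}G_x\bigr)(x,q(x)).
\end{equation}
\end{theorem}

In the notation of \cite{CMJ} we have $\mathbf L=[DF_{X,y_0}A_1]$ and $\mathbf M=[DF_{X,Y}A_2]$. The operator $N(x_0,y_0,A_1,A_2,X,Y)$ of that paper is defined when all matrices in $\mathbf M$ are invertible, and it encloses all the points in \eqref{eq:inclusion}. So the assumption $N\subset Y$ made there implies ours.

\begin{proof}
For $(x,y)$ and $(x',y')$ in $X\times Y$, the fundamental theorem of calculus gives
\begin{equation}\label{eq:mean}
G(x',y')-G(x,y)=\bar L\,(x'-x)+\bar M\,(y'-y),
\end{equation}
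where $\bar L$ and $\bar M$ are the means of $G_x$ and $G_y$ over the segment joining the two points. We always have $\bar M\in\mathbf M$. If $y=y'=y_0$, then also $\bar L\in\mathbf L$.

\emph{Existence.} Fix $x\in X$. By \eqref{eq:mean}, $G(x,y_0)=G(x_0,y_0)+\bar L(x-x_0)$ with $\bar L\in\mathbf L$. So \eqref{eq:inclusion} gives
\begin{equation}\label{eq:z}
z(y):=y_0-G_y(x,y)^{-1}G(x,y_0)\in Y\qquad\text{for all }y\in Y.
\end{equation}
Lemma \ref{lem:average}, applied to $g=G(x,\cdot)$, yields a zero $q(x)\in Y$.

\emph{Uniqueness and smoothness.} For any two zeros $(x,y)$ and $(x',y')$ in $X\times Y$, identity \eqref{eq:mean} reads
\begin{equation}\label{eq:slope}
y'-y=-\bar M^{-1}\bar L\,(x'-x).
\end{equation}
Taking $x'=x$ proves uniqueness. The matrices $\bar M^{-1}\bar L$ are uniformly bounded, since $\mathbf M$ and $X\times Y$ are compact, so $q$ is Lipschitz. As $x'\to x$, the segment therefore shrinks to the point $(x,q(x))$, and $\bar M^{-1}\bar L$ tends to the value of $G_y^{-1}G_x$ there. Thus \eqref{eq:slope} says that $q$ is differentiable and satisfies \eqref{eq:Dq}. If $q$ is $C^j$ with $0\le j<r$, then so is the right side of \eqref{eq:Dq}, and hence $q$ is $C^{j+1}$. This completes the proof for $r\le\infty$.

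For $r=\omega$ we use the local analytic implicit function theorem \cite{KP}: near a zero of an analytic map $G$ at which $G_y$ is invertible, the zeros of $G$ form the graph of an analytic function of $x$. Since $q$ is continuous, it agrees locally with that function.
\end{proof}

\begin{remark}\label{rem:plain}
The inclusion \eqref{eq:inclusion} was used only to obtain \eqref{eq:z}. The test in the original coordinates, \cite[Theorem 4.2]{CMJ}, assumes \eqref{eq:z} directly in interval form, with $G=F$. The same proof therefore covers that test too.
\end{remark}

We return to the map \eqref{eq:F}. With $q$ as in Theorem \ref{th:newton}, define
\[
(\theta(x),\phi(x))=p^*+A_1x+A_2q(x),\qquad p(x)=f^{l_1}\bigl(P_1(\theta(x))\bigr).
\]

\begin{theorem}[{\cite[Theorem 4.12]{CMJ}}]\label{th:hetero}
In the setting of Section \ref{sec:manifolds}, suppose that the map \eqref{eq:F} satisfies the assumptions of Theorem \ref{th:newton}. Then $W^u(p_1)$ and $W^s(p_2)$ meet transversally at $p(x)$ for every $x\in X$, and the map $p\colon X\to\R^k$ is $C^r$.
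\end{theorem}

\begin{proof}
By Theorem \ref{th:newton}, $p(x)=\Phi(\theta(x))=\Psi(\phi(x))$ lies on both manifolds and is a $C^r$ function of $x$. Transversality is the same rank observation as in \cite{CMJ}. The matrix $DF\,A_2=G_y$ is invertible at $(\theta(x),\phi(x))$, so $DF=(D\Phi,\,-D\Psi)$ is onto there. By \eqref{eq:tangent}, its range is the sum of the two tangent spaces.
\end{proof}

\begin{remark}
Suppose that $X$ has nonempty interior and that the square matrix $(A_1,A_2)$ is invertible. Then $p$ embeds $X$, so its image has dimension $m-k$. Indeed, $x\mapsto(\theta(x),\phi(x))$ is then an injective immersion, being an invertible affine image of the graph map of $q$. Since $p=\Phi\circ\theta=\Psi\circ\phi$, and $\Phi,\Psi$ are injective immersions, $p$ is an injective immersion of the compact set $X$.
\end{remark}

\subsection{Intersections along curves}\label{sec:curves}

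When $m=k+1$, the algorithm in \cite[Section 4.2]{CMJ} applies the test along the chords of a polygon whose vertices are zeros of $F$. Uniqueness shows that the resulting arcs fit together.

\begin{corollary}\label{cor:path}
Let $m=k+1$, and let $w_1,\dots,w_{n+1}$ be zeros of the map \eqref{eq:F}. Suppose that for each $i=1,\dots,n$ the assumptions of Theorem \ref{th:newton} hold with
\[
p^*=w_i,\qquad A_1=w_{i+1}-w_i,\qquad X=[0,1],\qquad y_0=0,
\]
and with some $A_2$ and $Y$ depending on $i$. Then the $n$ arcs of zeros form a continuous, piecewise $C^r$ path through $w_1,\dots,w_{n+1}$. Its image under $(\theta,\phi)\mapsto\Phi(\theta)$ is a path of transverse heteroclinic points.
\end{corollary}

\begin{proof}
For the $i$-th arc we have $G(0,0)=F(w_i)=0$ and $G(1,0)=F(w_{i+1})=0$. Since $0\in Y$, uniqueness gives $q(0)=q(1)=0$. So the arc runs from $w_i$ to $w_{i+1}$. The last assertion follows from Theorem \ref{th:hetero}.
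\end{proof}

\subsection{Relation to the Lomel\'{\i} map}\label{sec:lomeli}

The examples in \cite{CMJ} belong to the family
\[
f(x,y,z)=(z+\alpha+\tau x+ax^2+bxy+cy^2,\ x,\ y),
\]
with $k=3$, $u_1=s_2=2$ and $l_1=l_2=9$. The authors enclose the chart maps by the parameterization method. They then certify the vertices $w_i$ with the test of Remark \ref{rem:plain}, and check the Newton inclusion on every chord in interval arithmetic. They obtain a heteroclinic loop for
\[
(a,b,c,\alpha,\tau)=(0.5,\,-0.5,\,1,\,-0.08999,\,0.8),
\]
and two arcs, whose iterates form six heteroclinic paths, for
\[
(a,b,c,\alpha,\tau)=(0.44,\,0.21,\,0.35,\,-0.25,\,-0.3).
\]
Every box which passes their test satisfies the assumptions of Theorem \ref{th:newton}, so the proof above applies to their data as it stands. The conclusions at these two parameter values still depend on the computations in \cite{CMJ}. Nothing proved in this paper depends on them.

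\end{document}
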